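# Framed wall-crossing from a single weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Mozgovoy's wall-crossing formula for framed objects, in the motivic Hall algebra and in the quantum torus. The three classes of objects in each identity are described by sign conditions on one lexicographically ordered weight. The identity then follows by choosing a maximal subobject of weight zero. The proof uses no Harder–Narasimhan filtrations, no torsion pairs, and no property of semistable objects beyond their definition.

## 1. The theorem

We work in the setting of [M]. Let $\mathcal A$ be an ind-constructible abelian category over $\mathbb C$. Let $\mathrm{cl}:K_0(\mathcal A)\to\Gamma$ be a homomorphism to a lattice, and let $\Gamma_+$ be the monoid of classes of objects. We are given homomorphisms $d,r:\Gamma\to\mathbb R$ and $v:\Gamma\to\mathbb Z$, and we assume:

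* **(S)** Every object $E$ has $r(E)\ge0$ and $v(E)\ge 0$. If $E\ne0$ and $r(E)=0$, then $d(E)>0$ and $v(E)=0$.
* **(F)** Each $\alpha\in\Gamma_+$ has only finitely many decompositions $\alpha=\beta+\gamma$ with $\beta,\gamma\in\Gamma_+$.

Condition (S) says that $v$ is a framing rank and that $Z=-d+ir$ is a $v$-compatible stability function. Condition (F) is the standing finiteness assumption of [M].

For $c\in\mathbb R$ and $E\neq0$, put
$$\mu_c(E)=\frac{d(E)+c\,v(E)}{r(E)}\in\mathbb R\cup\{+\infty\}.$$
The object $E$ is *$c$-semistable* if $\mu_c(G)\le\mu_c(E)$ for all $0\ne G\subsetneq E$, and *$c$-stable* if these inequalities are strict. When $v(E)=0$, all subobjects have $v=0$, so these notions do not depend on $c$. When $v(E)=1$, we call $E$ *$c^\pm$-stable* if it is $(c\pm\varepsilon)$-stable for all sufficiently small $\varepsilon>0$.

Fix $c,\mu\in\mathbb R$ and consider the following classes of objects:

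* $\mathsf B$: the zero object and the semistable objects with $v=0$ and slope $\mu$;
* $\mathsf A$: the $c$-semistable objects with $v=1$ and $\mu_c=\mu$;
* $\mathsf A_\pm$: the $c^\pm$-stable objects with $v=1$ and $\mu_c=\mu$.

Their moduli stacks define elements $\tilde B_\mu$, $\tilde A_{c,\mu}$ and $\tilde A_{c^\pm,\mu}$ of the completed motivic Hall algebra $\widehat H$. As in [M], this presupposes that the stacks are constructible of finite type in each class $\alpha$.

We need only two parts of the definition of $\widehat H$; see [B1] and [KS].

* The product of the elements defined by classes $\mathsf X$ and $\mathsf Y$ is the class of the stack of exact sequences $0\to F\to E\to Q\to0$ with $F\in\mathsf X$ and $Q\in\mathsf Y$. This stack maps to the stack $\mathcal M$ of all objects by taking the middle term.
* Two finite-type stacks over $\mathcal M$ have the same class if there is a *geometric bijection* between them over $\mathcal M$. This means a representable morphism that is an equivalence on groupoids of $\mathbb C$-points, or equivalently a morphism that is an isomorphism after stratification [B1, §3].

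For the quantum torus version we add the data of [M, §4.2]. The lattice splits as $\Gamma=\Gamma^0\oplus\mathbb Ze$, with $\Gamma^0=\ker v$, $v(e)=1$ and $\Gamma_+=\Gamma^0_+\oplus\mathbb Ne$. It carries a skew-symmetric form $\langle-,-\rangle$. With $y=-\mathbb L^{1/2}$, the completed quantum torus $\widehat{\mathbb T}$ has product
$$x^\alpha\circ x^\beta=y^{\langle\alpha,\beta\rangle}x^{\alpha+\beta}.$$
Put $\nu(\alpha)=\langle\alpha,e\rangle$ and $S_{\pm\nu}x^\alpha=y^{\pm\nu(\alpha)}x^\alpha$. For a series $f=\sum f_\alpha x^\alpha$, write $fx_*=\sum f_\alpha x^{\alpha+e}$.

Given a graded algebra homomorphism $I:\widehat H\to\widehat{\mathbb T}$, define series supported on $\Gamma^0_+$ by
$$B_\mu=I(\tilde B_\mu),\qquad A_{s,\mu}\,x_*=I(\tilde A_{s,\mu})/A_*\quad (s=c,\,c^+,\,c^-).$$
Here $A_*$ is the normalizing scalar of [M]: $A_*x^e$ is the image under $I$ of the stack of objects of class $e$. Its value plays no role below.

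**Theorem** (Mozgovoy). *Let $c,\mu\in\mathbb R$.*

**(a)** *For an object $E$, the following are equivalent:*

1. *$E\in\mathsf A$;*
2. *there is $F\subseteq E$ with $F\in\mathsf B$ and $E/F\in\mathsf A_-$;*
3. *there is $F'\subseteq E$ with $F'\in\mathsf A_+$ and $E/F'\in\mathsf B$.*

*The subobjects $F$ and $F'$ are unique.*

**(b)** *In the Hall algebra,*
$$\tilde A_{c,\mu}=\tilde B_\mu\,\tilde A_{c^-,\mu}=\tilde A_{c^+,\mu}\,\tilde B_\mu .$$

**(c)** *In the quantum torus,*
$$A_{c,\mu}=S_\nu B_\mu\circ A_{c^-,\mu}=A_{c^+,\mu}\circ S_{-\nu}B_\mu .$$

Parts (b) and (c) are Theorems 4.5 and 4.11 of [M]. The other wall-crossing formulas of that paper are deduced there from these two.

## 2. Earlier proofs, and what is new

Formulas of this type were first obtained in special settings, notably by Engel and Reineke for smooth models of quiver moduli [ER], by Nagao and Nakajima for the conifold [NN], and by Chuang, Diaconescu and Pan for ADHM sheaves [D, CDP]. I know of two general methods of proof.

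**Harder–Narasimhan (HN) filtrations.** Mozgovoy, following [D], shows that each class has finitely many walls, and compares $c$-stability with $c^\pm$-stability by taking limits. He then shows that the HN filtration of a $c$-semistable framed object at $c^\pm$ has at most two steps [M, 3.4–3.9]. The argument takes as inputs the existence and uniqueness of HN filtrations, and the closure of semistable objects of one slope under extensions.

**Torsion pairs.** Mozgovoy and Reineke [MR, §4] attach a three-step filtration of every framed object to a torsion pair on the unframed category. They apply this to pairs on a curve, with torsion pairs supplied by HN filtrations. They then show that one step collapses for semistable objects, and prove the converse separately. Beentjes, Calabrese and Rennemo prove the corresponding Hall identity for nested torsion pairs on one-dimensional sheaves [BCR, Lemma 6.6].

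**What is new.** The contribution of this note is the reduction in Lemma 2. By definition, $c^\pm$-stability compares subobjects with the slope $\mu\pm\varepsilon/r(E)$, which varies with $E$. Lemma 2 replaces these tests by one additive weight, independent of $E$ and $\varepsilon$, and the same weight also describes $\mathsf A$ and $\mathsf B$. There is then no need to construct a general filtration and show that it collapses.

| Step in (a) | [M] | [MR] | Here |
|---|---|---|---|
| Existence | HN filtration, reduced to two steps by limits | Torsion pair, three-step filtration, collapse of one step | One maximal choice |
| Uniqueness | Uniqueness of HN filtrations | Uniqueness of the three-step filtration | Equation (1) |
| Converse | Limits and closure under extensions | Closure under extensions | Equation (1) again |

The tools themselves are classical. Replacing a slope by an additive weight is King's form of stability [K], and lexicographic orders are a standard way to encode infinitesimal perturbations. For real weights on a finite-length category, Lemma 1 is a consequence of the numerical torsion pairs of Baumann, Kamnitzer and Tingley [BKT, Prop. 3.1]; see also [B2, Lemma 6.6]. I do not claim that lemma as new. It asks for less than a torsion pair and has the direct proof given below.

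## 3. The proof

### The last zero

A walk that starts at $0$ and never becomes positive splits uniquely at its last zero. The first part returns to $0$, and the second part stays strictly negative. The same holds for objects.

Let $\mathcal C$ be an abelian category. A *weight* is a homomorphism $\lambda$ from $K_0(\mathcal C)$ to a totally ordered abelian group. Call an object $E$

* *nonpositive* if $\lambda(G)\le0$ for all $G\subseteq E$;
* *null* if it is nonpositive and $\lambda(E)=0$;
* *negative* if $\lambda(G)<0$ for all $0\ne G\subseteq E$.

**Lemma 1.** *Suppose that $E$ has a subobject which is maximal among those of weight zero. Then $E$ is nonpositive if and only if it has a null subobject $F$ with $E/F$ negative. Such an $F$ is unique.*

*Proof.* Let $E$ be nonpositive, and let $F$ be maximal of weight zero. Then $F$ is null. For $F\subsetneq G\subseteq E$, maximality gives $\lambda(G/F)=\lambda(G)<0$. So $E/F$ is negative.

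Conversely, let $F$ be null and $E/F$ negative. Every $G\subseteq E$ satisfies
$$\lambda(G)=\lambda(G\cap F)+\lambda\big((G+F)/F\big).\tag{1}$$
Both terms are $\le0$, and the second is $<0$ unless $G\subseteq F$. So $E$ is nonpositive, and $F$ is its largest subobject of weight zero. This determines $F$. ∎

### The weight

Put
$$\theta=d+cv-\mu r.$$
For $G\ne0$, the number $\theta(G)$ has the sign of $\mu_c(G)-\mu$. This includes the case $r(G)=0$, where both are positive by (S). In particular,
$$G\ne0\ \text{ and }\ \theta(G)=0\quad\Longrightarrow\quad r(G)>0.\tag{2}$$
Order $\mathbb R\times\mathbb Z$ lexicographically, and define weights
$$\lambda_-=(\theta,-v)\ \text{ on }\mathcal A,\qquad \lambda_+=(-\theta,-v)\ \text{ on }\mathcal A^{\mathrm{op}}.$$

**Lemma 2.** *For either sign, the following hold with respect to $\lambda_\pm$:*

* *$\mathsf B$ is the class of null objects;*
* *$\mathsf A$ is the class of nonpositive objects of weight $(0,-1)$;*
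* *$\mathsf A_\pm$ is the class of negative objects of weight $(0,-1)$.*

*Proof.* All objects $E$ in the statement have $\theta(E)=0$, so assume this. The subobjects of $E$ in $\mathcal A^{\mathrm{op}}$ are its quotients $E/G$ in $\mathcal A$, and
$$\lambda_-(G)=\big(\theta(G),-v(G)\big),\qquad \lambda_+(E/G)=\big(\theta(G),-v(E/G)\big).$$
The second coordinates are $\le0$. So, for either sign, $E$ is nonpositive exactly when $\theta(G)\le0$ for all $G\subseteq E$, that is, when $E$ is zero or $c$-semistable. This proves the first two claims.

Now let $v(E)=1$ and $0\ne G\subsetneq E$. Since $\mu_{c+t}(E)=\mu+t/r(E)$, the difference $\mu_{c+t}(G)-\mu_{c+t}(E)$ has the sign of
$$\theta(G)+t\left(v(G)-\frac{r(G)}{r(E)}\right).\tag{3}$$
The bracket lies in $[-1,1]$. By (F), there is $\delta>0$, depending only on $\mathrm{cl}\,E$, such that every nonzero value $\theta(G)$ has $|\theta(G)|\ge\delta$. Let $0<|t|<\delta$.

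* If $\theta(G)\ne0$, then (3) has the sign of $\theta(G)$.
* If $\theta(G)=0$, then (2), applied to $G$ and to $E/G$, gives $0<r(G)<r(E)$. Exactly one of $v(G)$ and $v(E/G)$ equals $1$. The bracket is positive in the first case and negative in the second.

Thus, for $t<0$, the number (3) is negative exactly when $\lambda_-(G)<0$. For $t>0$, it is negative exactly when $\lambda_+(E/G)<0$. The only other object tested in the definition of "negative" is $E$ itself, whose weight is $(0,-1)<0$. This proves the third claim. ∎

The number (3) is never zero for $0<|t|<\delta$. So it makes no difference whether $\mathsf A_\pm$ is defined by stability or by semistability.

### Proof of the theorem

**(a)** Work with $(\mathcal A,\lambda_-)$ or with $(\mathcal A^{\mathrm{op}},\lambda_+)$. Each of conditions 1–3 forces $E$ to have weight $(0,-1)$, so assume this. By (F), among the subobjects of $E$ of weight zero there is one with largest $r$. It is maximal, because by (2) a strictly larger subobject of weight zero would have larger $r$. So Lemma 1 applies.

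By Lemma 2, its conclusion in $\mathcal A$ is the equivalence $1\Leftrightarrow2$ together with the uniqueness of $F$. Its conclusion in $\mathcal A^{\mathrm{op}}$ is the equivalence $1\Leftrightarrow3$ together with the uniqueness of $F'$.

**(b)** The product $\tilde B_\mu\tilde A_{c^-,\mu}$ is the class of the stack of exact sequences
$$0\to F\to E\to Q\to0,\qquad F\in\mathsf B,\quad Q\in\mathsf A_-.$$
By (F), finitely many pairs $(\mathrm{cl}\,F,\mathrm{cl}\,Q)$ contribute in each degree. The map taking a sequence to its middle term is faithful, hence representable. By (a), the middle terms are exactly the objects of $\mathsf A$. By the uniqueness of $F$, every isomorphism of middle terms respects the subobjects, and so extends uniquely to an isomorphism of sequences.

The map is therefore a geometric bijection onto the stack of $\mathsf A$ in each degree. This proves the first equality. The same argument with $F'$ proves the second.

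**(c)** For $\alpha,\beta\in\Gamma^0$ we have
$$\langle\beta,\alpha+e\rangle=\langle\beta,\alpha\rangle+\nu(\beta),\qquad \langle\alpha+e,\beta\rangle=\langle\alpha,\beta\rangle-\nu(\beta).$$
Hence any series $f,g$ supported on $\Gamma^0_+$ satisfy
$$g\circ(fx_*)=(S_\nu g\circ f)\,x_*,\qquad (fx_*)\circ g=(f\circ S_{-\nu}g)\,x_*.$$
Apply $I$ to (b), divide by $A_*$, use these two rules with $g=B_\mu$, and cancel $x_*$. ∎

## 4. Scope of the argument

**Other Hall algebras.** Part (a) uses no geometry and holds in any abelian category satisfying (S) and (F). For a finitary category over a finite field, the coefficient of $[E]$ in either product in (b) counts the corresponding subobjects in (a). This count is $1$ for $E\in\mathsf A$ and $0$ otherwise, so (b) also holds in the Ringel–Hall algebra.

In (c), it suffices that $I$ be defined on a subalgebra containing the four series. This covers the equivariant integration map used in [M, §5.2].

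**Categories of sheaves.** Condition (F) fails in some of the examples that motivate the theorem. Take the category of maps $V\otimes\mathcal O_X\to\mathcal F$ on a smooth projective curve, with class $(\operatorname{rk}\mathcal F,\deg\mathcal F,\dim V)$ and
$$r=\operatorname{rk}\mathcal F+\dim V,\qquad d=\deg\mathcal F,\qquad v=\dim V.$$
Here $(2,0,0)=(1,n,0)+(1,-n,0)$ for every $n$. The proof of (a) still applies.

**Proposition 3.** *Part (a) holds in any abelian category satisfying (S) for which $d$ and $r$ are integer-valued.*

*Proof.* Condition (F) was used twice in the proof of (a): to maximize $r$, and to find $\delta$. On subobjects and quotients of $E$, the function $r$ now takes values in $\{0,\dots,r(E)\}$, so the maximum exists. If $v(E)=1$, then the values $\theta(G)$ for $G\subseteq E$ lie in
$$\mathbb Z+\{0,c\}-\mu\cdot\{0,\dots,r(E)\}.$$
This is a finite union of cosets of $\mathbb Z$, so its nonzero elements are bounded away from zero. Hence $\delta$ exists. ∎

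Without (F), one must check separately that the products in (b) and (c) are defined. Proposition 3 makes no claim about that.
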